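# Global stability of dual congestion control on arbitrary networks with heterogeneous delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** The congestion control protocol of Paganini, Doyle and Low is locally stable on arbitrary networks when its gains satisfy $\alpha_i<\pi/2$. Peet proved global stability for one link and one source when $\alpha<\frac\pi2\frac{\ln\rho}{\rho-1}$, where $\rho$ is the ratio of peak rate to capacity, and left general networks open. We prove that $\alpha_i\le 2/3$ gives global stability for every topology, all delays and all peak rates. We also prove a second criterion for arbitrary networks, with the optimal constant $\pi/2$. For Peet's one-link model we show that global stability holds exactly when $\alpha\le\pi/2$, for every $\rho>1$.

## 1. Introduction

### 1.1 The model

There are finitely many links $l$, with capacities $c_l>0$, and finitely many sources $i$. Source $i$ uses a set $L_i$ of $n_i\ge1$ links, and every link is used by some source. The forward and backward delays $\tau^f_{li},\tau^b_{li}\ge0$ satisfy $\tau^f_{li}+\tau^b_{li}=\tau_i>0$ for $l\in L_i$. The link prices $p_l\ge 0$ evolve by

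$$
q_i(t)=\sum_{l\in L_i}p_l(t-\tau^b_{li}),\qquad x_i(t)=D_i(q_i(t)),\qquad y_l(t)=\sum_{i:\,l\in L_i}x_i(t-\tau^f_{li}), \tag{1}
$$

$$
c_l\dot p_l=\begin{cases}y_l-c_l,&p_l>0,\\ \max\{0,\,y_l-c_l\},&p_l=0.\end{cases} \tag{2}
$$

Each demand function $D_i:[0,\infty)\to(0,\infty)$ is $C^1$, nonincreasing, tends to $0$ at infinity, and has $k_i:=\sup|D_i'|<\infty$. The protocol of Paganini, Doyle and Low [2] is the case

$$
D_i(q)=\bar x_i\exp\Big(-\frac{\alpha_i q}{M_i\tau_i}\Big),\qquad M_i\ge n_i, \tag{3}
$$

with peak rates $\bar x_i>0$ and gains $\alpha_i>0$.

Put $h=2\max_i\tau_i$. Initial data are arbitrary nonnegative continuous functions on $[-h,0]$. Solutions are locally absolutely continuous for $t\ge0$ and satisfy (2) almost everywhere.

We call the system **globally stable** if every solution converges to an equilibrium and, when the equilibrium is unique, it is also Lyapunov stable. The equilibrium rates $x_i^*$ are always unique (Section 2). Under (3), the equilibrium prices are therefore unique if the link–source incidence matrix has full row rank. We do not assume this.

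### 1.2 Previous results

The linearization of (1)–(3) is stable on arbitrary networks, under a rank condition, when all $\alpha_i<\pi/2$ [2, 3].

For one link and one source, take $M=1$ and $\rho=\bar x/c>1$. The following conditions for global convergence are known. The first two are quoted in the form given in [1, §4.5].

| Reference | Condition |
|---|---|
| Papachristodoulou [6] | $\alpha\le 1/\rho$ |
| Wang and Paganini [4] | $\alpha\le \ln\rho/(\rho-1)$ |
| Peet [1, §5.4]; Peet and Lall [9] | $\alpha<\frac\pi2\,\ln\rho/(\rho-1)$ |

All three bounds tend to $0$ as $\rho\to\infty$. At $\rho=100$ the best is about $0.073$. Peet names arbitrary topology and heterogeneous delays as the open case, and identifies the projection in (2) as the obstacle [1, §§5.6, 9.1].

The Lyapunov–Krasovskii method of [6, 7] and the small-gain method of [8] do cover arbitrary networks, but their admissible gains also shrink as the peak rates grow. See [5] for further boundedness and stability results. To my knowledge, no network-independent gain bound for global stability of (1)–(3) was known. For a different protocol, RCP, an absolute bound is known on a single bottleneck [10].

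Without the projection, the one-link model is Wright's equation. Its equilibrium is globally attracting for $\alpha\le3/2$ by Wright [11], and for $\alpha\le\pi/2$ by the computer-assisted work [12, 13]. These theorems do not cover solutions that keep returning to $p=0$. Periodic solutions of that kind do occur in constrained delay equations with long delay [14].

### 1.3 New results

**Theorem 1 (a universal gain).** *Suppose that*
$$-D_i'(q)\le\frac{2}{3n_i\tau_i}\,D_i(q)\qquad\text{for all $i$ and all $q\ge0$.}$$
*Then (1)–(2) is globally stable. In particular, the protocol (3) is globally stable whenever all $\alpha_i\le 2/3$, for every topology and all delays, capacities and peak rates.*

**Theorem 2 (the constant $\pi/2$ on arbitrary networks).** *Let $\mu$ be the least number such that*
$$
\sum_i k_i\tau_i\Big(\sum_{l\in L_i}a_l\Big)^2\le\mu\sum_l c_la_l^2\qquad\text{for all real vectors }a .
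$$
*If $\mu<\pi/2$, then (1)–(2) is globally stable. No larger constant can replace $\pi/2$. In particular, the protocol (3) is globally stable if*
$$\sum_{i:\,l\in L_i}\alpha_i\bar x_i<\frac\pi2\,c_l\qquad\text{for every link } l,$$
*and hence if $\alpha_i<\frac\pi2\,x_i^*/\bar x_i$ for every $i$.*

**Theorem 3 (the exact threshold for Peet's model).** *For one link and one source, with $M=1$ and any $\rho>1$, the protocol (3) is globally stable if and only if $\alpha\le\pi/2$.*

Theorem 3 replaces Peet's condition by a necessary and sufficient one, and Theorems 1 and 2 treat the networks he left open. The proofs of Theorems 1 and 2 are self-contained. Theorem 3 uses the theorem of [12, 13].

The best universal gain for (3) therefore lies in $[2/3,\pi/2]$. I do not determine it.

## 2. Reduction to an estimate on closed loops

### 2.1 Basic facts

Since $\dot p_l=0$ almost everywhere on $\{p_l=0\}$, equation (2) is equivalent to

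$$
c_l\dot p_l=y_l-c_l+\lambda_l,\qquad 0\le\lambda_l\le c_l,\qquad \lambda_lp_l=0. \tag{4}
$$

This is Skorokhod's reflection problem, whose solution is
$$p_l(t)=w_l(t)+\max\Big\{0,\max_{0\le s\le t}(-w_l(s))\Big\},\qquad w_l(t)=p_l(0)+\int_0^t\Big(\frac{y_l}{c_l}-1\Big).$$
The map $w_l\mapsto p_l$ is Lipschitz in the supremum norm. Picard iteration and Gronwall's inequality therefore give existence, uniqueness and continuous dependence. Locally uniform limits of solutions are solutions.

*Bounds.* We have $-1\le\dot p_l\le U:=1+\sum_iD_i(0)/\min_lc_l$. Choose $Q$ with $\sum_iD_i(Q)<\min_l c_l$. If $t\ge h$ and $p_l(t)>Q+Uh$, then $q_i(t-\tau^f_{li})\ge p_l(t-\tau_i)>Q$ for each source using $l$, so $\dot p_l(t)<0$. Hence
$$p_l(t)\le\max\Big\{Q,\max_{[-h,0]}p_l\Big\}+Uh\qquad(t\ge0).$$

*Equilibria.* A vector $p^*\ge0$ is an equilibrium exactly when $\lambda_l^*:=c_l-y_l^*\ge0$ and $\lambda_l^*p_l^*=0$ for all $l$. These are the optimality conditions for minimizing the convex, coercive function $\sum_lc_lp_l-\sum_i\int_0^{q_i}D_i$ over $p\ge0$. So an equilibrium exists. For two equilibria $p,p'$,
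$$
-\sum_i\frac{(x_i-x_i')^2}{k_i}\ge\sum_i(x_i-x_i')(q_i-q_i')=\sum_l(\lambda_l'p_l+\lambda_lp_l')\ge0 .
$$
Thus the equilibrium rates are unique.

*Compactness.* Call a solution *entire* if it is defined on all of $\mathbb R$.

**(C)** If an equilibrium $p^*$ is not Lyapunov stable, or some solution does not converge to it, then there is a bounded entire solution with $p(0)\ne p^*$.

Indeed, in either case there are $\varepsilon>0$, uniformly bounded solutions $p^n$, and times $t_n\to\infty$ with $|p^n(t_n)-p^*|\ge\varepsilon$. In the first case, $t_n\to\infty$ follows from continuous dependence. Apply the Arzelà–Ascoli theorem to $p^n(t_n+\cdot)$.

### 2.2 Loops

Fix an equilibrium $p^*$. For $B\ge\max\{1,\max_lp_l^*\}$ put
$$r_0=\min\Big\{\tfrac12,\ \min_{i,l}D_i(n_iB)/c_l\Big\}>0 .$$
A **loop with bound $B$** is a pair $(p,\lambda)$ of functions on $\mathbb R$, with $p$ Lipschitz and $\lambda$ measurable, that equals $(p^*,\lambda^*)$ outside a compact interval and satisfies
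$$
0\le p_l\le B,\qquad r_0-1\le\dot p_l\le U,\qquad 0\le\lambda_l\le c_l,\qquad\lambda_lp_l=0 .
$$
Define $q,x,y$ by (1). The **residual** of the loop is
$$e_l=c_l\dot p_l-(y_l-c_l+\lambda_l). \tag{5}$$
Below, $\|\cdot\|$ is the $L^2(\mathbb R)$ norm, and integrals without limits are over $\mathbb R$.

**Proposition 4.** *Suppose that for each $B$ there is a constant $C$ such that every loop with bound $B$ satisfies*
$$\|\dot p\|\le C\|e\|. \tag{6}$$
*Then the system is globally stable.*

*Proof. Step 1: $\dot p$ is square integrable.* Let $p$ be a solution bounded by $B$, and let the equation hold on $[a,b]$. There, $\dot p_l\ge y_l/c_l-1\ge r_0-1$.

Form a loop as follows. Keep $(p,\lambda)$ on $[a,b]$. Join $p$ affinely to $p^*$ on $[a-2B,a]$ and $[b,b+2B]$, and continue by $p^*$. Outside $[a,b]$ put $\lambda_l=\lambda_l^*\mathbf 1_{\{p_l=0\}}$.

The residual is bounded independently of $a,b$ and vanishes outside $[a-2B,a+h]\cup[b,b+2B+h]$. By (6), $\int_a^b|\dot p|^2$ is bounded independently of $a,b$. So $\dot p\in L^2(0,\infty)$, and $\dot p\in L^2(\mathbb R)$ if $p$ is bounded and entire.

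*Step 2: convergence.* By Step 1, every limit of translates $p(t_n+\cdot)$ with $t_n\to\infty$ is constant, hence an equilibrium. In particular $x(t)\to x^*$.

Choose one limit point of $p$, and in this step let tildes denote deviations from that equilibrium. Put $E=\frac12\sum_lc_l\tilde p_l^2$. By (4), $\dot E\le\sum_l\tilde p_l\tilde y_l$. Integrate, shift each time variable by $\tau^f_{li}$, and use $\tilde x\to0$. This gives
$$
E(b)-E(a)\le\sum_i\int_a^b\tilde x_i(t)\,\tilde q_i(t+\tau_i)\,dt+o(1)
$$
as $a\to\infty$, uniformly in $b\ge a$. Since $\tilde x_i\tilde q_i\le-\tilde x_i^2/k_i$, the $i$th integrand is at most $\frac{k_i}4(q_i(t+\tau_i)-q_i(t))^2$. This is integrable by Step 1. Thus $\sup_{b\ge a}E(b)\le E(a)+o(1)$. Since $\liminf E=0$, we get $E\to0$.

*Step 3: stability.* Suppose $p^*$ is the only equilibrium. By (C), it suffices to show that every bounded entire solution $p$ equals $p^*$. By Step 1, $p(t)\to p^*$ as $t\to\pm\infty$.

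If $\lambda_l^*>0$, then for large $|t|$ we have $\dot p_l\le-\lambda_l^*/(2c_l)$ whenever $p_l>0$. As $p_l$ is bounded and nonnegative, it vanishes for all large $|t|$.

It follows that the residual of the loop built on $[-T,T]$ tends to $0$ uniformly as $T\to\infty$. Its support has bounded measure, so (6) gives $\dot p\equiv0$. ∎

Both network theorems use the following consequence of $\tau^f_{li}+\tau^b_{li}=\tau_i$. For integrable functions $F_l$,

$$
\sum_l\int y_lF_l\,dt=\sum_i\int x_i(t-\tau_i)\sum_{l\in L_i}F_l(t-\tau^b_{li})\,dt. \tag{7}
$$

The same identity holds with $y-y^*$ and $x-x^*$ in place of $y$ and $x$.

## 3. Proof of Theorem 1

We test the link equation against $g(\dot p_l)$, where
$$g(v)=\frac{v}{1+v}\qquad(v>-1).$$
The product $(1+\dot p_l)g(\dot p_l)$ is an exact derivative, and $g$ is concave. These two facts reduce the network problem to an inequality for one source. That inequality is homogeneous in the source's rate, so the peak rates drop out.

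**Lemma 5.** *Let $u:\mathbb R\to[r_0-1,U]$ be measurable with compact support. Let $x>0$ be Lipschitz and satisfy*
$$\dot x=-\frac2{3\tau}\,\epsilon\, u\,x,\qquad \int xu\,dt=0,$$
*where $0\le\epsilon(t)\le1$. Then*
$$\int x(t-\tau)\,g(u(t))\,dt\le-\eta\int xu^2\,dt,$$
*where $\eta>0$ depends only on $U$.*

*Proof.* By a linear change of the time variable we may assume $\tau=2/3$, so that $\dot x=-\epsilon ux$. For $0\le s\le 2/3$ define
$$
\psi_s(v)=\max_{w\le 2/(2-s)}\Big(wv-\frac{w^2}2\Big),\qquad\Psi(v)=\int_0^{2/3}\psi_s(v)\,ds .
$$
Each $\psi_s$ is convex, nonnegative and zero at $0$. Hence $\psi_s(\epsilon v)\le\psi_s(v)$ for $0\le\epsilon\le1$.

Fix $t$, and put $\gamma=g(u(t))<1$ and $w(s)=2\gamma/(2-\gamma s)$. Then
$$
w'=\frac{w^2}2,\qquad w(s)\le\frac2{2-s},\qquad w(0)=g(u(t)),\qquad w(\tfrac23)=\frac{3u(t)}{3+2u(t)} .
$$
With $x,u,\epsilon$ evaluated at time $t-\frac23+s$, we have
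$$
-\frac d{ds}(wx)=x\Big(w\epsilon u-\frac{w^2}2\Big)\le x\,\psi_s(u).
$$
Integrate over $s\in[0,\frac23]$ and then over $t\in\mathbb R$:
$$
\int x(t-\tfrac23)\,g(u(t))\,dt\le\int x\Big(\frac{3u}{3+2u}+\Psi(u)\Big)dt .
$$
After subtracting $\int xu=0$, the right side becomes $-\int xS(u)$, where
$$S(v)=\frac{2v^2}{3+2v}-\Psi(v).$$
It remains to show that $S(v)\ge\eta v^2$ on $(-1,U]$.

Since $\psi_s(v)\le v^2/2$, we have $S(v)\ge v^2\big(\frac2{3+2v}-\frac13\big)$. So $S(v)\ge v^2/15$ on $(-1,1]$, and $S>0$ on $[1,\frac32)$.

For $v\ge\frac32$, the maximum defining $\psi_s(v)$ is attained at $w=2/(2-s)$. Therefore
$$\Psi(v)=2v\ln\tfrac32-\tfrac12\le\tfrac{13}{16}v-\tfrac12 ,$$
and so
$$
S(v)\ge\frac{6v^2-23v+24}{16(3+2v)}>0,
$$
because $23^2<4\cdot6\cdot24$. As $S$ is continuous, a suitable $\eta$ exists. ∎

*Proof of Theorem 1.* Take a loop with bound $B$. By (5), $y_l=c_l(1+\dot p_l)-\lambda_l-e_l$. Also $\lambda_lg(\dot p_l)=0$ almost everywhere, and $\int\dot p_l=0$. Hence

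$$
\sum_l\int y_l\,g(\dot p_l)=-\sum_l\int e_l\,g(\dot p_l)\ge-\frac{\|e\|\,\|\dot p\|}{r_0}. \tag{8}
$$

Put $v_{li}(t)=\dot p_l(t-\tau^b_{li})$, and let $u_i=\dot q_i/n_i$ be the mean of the $v_{li}$ over $l\in L_i$. Since $g''\le-2(1+U)^{-3}$ on $(-1,U]$,

$$
\sum_{l\in L_i}g(v_{li})\le n_i\,g(u_i)-(1+U)^{-3}\sum_{l\in L_i}(v_{li}-u_i)^2 . \tag{9}
$$

Lemma 5 applies to $(x_i,u_i,\tau_i)$. Indeed, $\dot x_i=-\frac2{3\tau_i}\epsilon_iu_ix_i$ with
$$\epsilon_i=\tfrac32 n_i\tau_i\,|D_i'(q_i)|/D_i(q_i)\in[0,1],$$
and $n_i\int x_iu_i=\int D_i(q_i)\dot q_i=0$ on a loop.

Combining (7), (9) and Lemma 5 gives
$$
\sum_l\int y_l\,g(\dot p_l)\le-\sum_i\int\Big[\eta\, n_ix_i(t)u_i^2+\frac{x_i(t-\tau_i)}{(1+U)^{3}}\sum_{l\in L_i}(v_{li}-u_i)^2\Big]dt .
$$
We have $x_i\ge D_i(n_iB)>0$ and
$$\sum_{l\in L_i}v_{li}^2=n_iu_i^2+\sum_{l\in L_i}(v_{li}-u_i)^2.$$
Since every link is used, it follows that $\sum_l\int y_l\,g(\dot p_l)\le-\eta'\|\dot p\|^2$, where $\eta'>0$ depends only on the network and $B$.

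Together with (8), this gives (6), and Proposition 4 applies. For the protocol (3), $\epsilon_i=3\alpha_in_i/(2M_i)\le1$ whenever $\alpha_i\le2/3$. ∎

## 4. Proof of Theorem 2

Write $\kappa=2/\pi$ and $\mathrm j=\sqrt{-1}$, and let $\hat f(\omega)=\int f(t)e^{-\mathrm j\omega t}dt$. Let $\Lambda$ be the operator with Fourier symbol $|\omega|$. We test the link equation with
$$\mathcal T=\frac d{dt}+\kappa\Lambda .$$
Its phase is the same at all positive frequencies, so it serves all round-trip times at once. This phase comes from the separating line in Vinnicombe's linear analysis [15]. The demand functions are handled by multipliers of Zames–Falb type [16].

### 4.1 A scalar inequality

**Lemma 6.** *For $\theta\ge0$ put*
$$\sigma=\sqrt{\kappa\theta},\qquad P=e^{\mathrm j\theta}(\kappa+\mathrm j),\qquad N=\kappa+\mathrm j+(1-\kappa)(1-\mathrm j)\sigma .$$
*Then $|P-N|^2\le4\sigma^2\operatorname{Re}N$.*

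*Proof.* Write $N=(1-\sigma)N_0+\sigma N_1$ with $N_0=\kappa+\mathrm j$ and $N_1=1+\mathrm j\kappa$. Note that
$$|N_1-N_0|=\sqrt2(1-\kappa)<0.52,\qquad \operatorname{Re}N=\kappa+(1-\kappa)\sigma .$$

*Case $\sigma^2\le\frac12$.* Here $|P-N_0|\le\sqrt{1+\kappa^2}\,\theta\le1.87\sigma^2$, so $|P-N|\le\sigma(1.87\sigma+0.52)$. It suffices to note that
$$(1.87\sigma+0.52)^2\le2.54+1.45\sigma\le4\operatorname{Re}N .$$
The first inequality holds at $\sigma=0$ and $\sigma=0.71$, and between them by convexity.

*Case $\sigma^2\ge2$.* Here $\operatorname{Re}N\ge1$ and
$$|P-N|\le|P|+|N_1|+|N-N_1|\le2.38+0.52(\sigma-1)\le2\sigma .$$

*Case $\frac12\le\sigma^2\le2$.* Put $\varphi=\theta-\frac\pi2\in[-\frac\pi4,\frac\pi2]$, so that $\sigma^2=1+\kappa\varphi$. We have
$$
\begin{aligned}
|P-N_0|^2&=2(1+\kappa^2)(1+\sin\varphi),\\
|P-N_1|^2&=4\big(\cos\tfrac\varphi2+\kappa\sin\tfrac\varphi2\big)^2,\\
|P-N|^2&=(1-\sigma)|P-N_0|^2+\sigma|P-N_1|^2-2(1-\kappa)^2\sigma(1-\sigma).
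\end{aligned}
$$
Substitution gives
$$
\begin{aligned}
4\sigma^2\operatorname{Re}N-|P-N|^2={}&4\sigma\big[\kappa(\varphi-\sin\varphi)+(1-\kappa^2)\sin^2\tfrac\varphi2\big]-2(1-\kappa)^2(1-\sigma)^2\\
&+(\sigma-1)\big[2(1+\kappa^2)\sin\varphi-4\kappa^2\varphi\big].
\end{aligned}
$$

On this interval, $\kappa(\varphi-\sin\varphi)\ge-\varphi^2/12$ and $\sin^2\frac\varphi2\ge\varphi^2/5$. Also $1-\kappa^2>0.59$ and $\sigma>0.7$. So the first term is at least $0.09\varphi^2$.

Since $|1-\sigma|=\kappa|\varphi|/(1+\sigma)\le0.38|\varphi|$, the second term is at least $-0.04\varphi^2$.

In the third term both factors have the sign of $\varphi$, because $\sin\varphi/\varphi\ge\kappa$ and $1+\kappa^2\ge2\kappa$. The sum is therefore nonnegative. ∎

### 4.2 One source

From now on, tildes denote deviations from the equilibrium $p^*$.

**Lemma 7.** *On any loop, each source satisfies*
$$\int\tilde x_i(t-\tau_i)\,(\mathcal T\tilde q_i)(t)\,dt\le\kappa\, k_i\tau_i\,\|\dot q_i\|^2 .$$

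*Proof.* Drop the index $i$, and write $\hat x,\hat q$ for the Fourier transforms of $\tilde x,\tilde q$. For a symbol $m(\omega)$ put
$$
I(m)=\frac1\pi\int_0^\infty\operatorname{Re}\big[m\,\overline{\hat x}\,(\hat q+\hat x/k)\big]\,d\omega .
$$
By Plancherel's theorem, $I(\mathrm j\omega)=\int\tilde x\dot q=0$.

Extend $D$ by the constant $D(0)$ to negative arguments, and let $\Phi(a)=\int_0^a\big(x^*-D(q^*+v)\big)dv$. This function is convex with $k$-Lipschitz derivative, so
$$
\Phi(b)-\Phi(a)-\Phi'(a)(b-a)\ge\frac1{2k}\big(\Phi'(b)-\Phi'(a)\big)^2 .
$$
Take $a=\tilde q(t)$ and $b=\tilde q(t-s)$, and integrate in $t$:
$$
\int\tilde x(t)\big(\tilde q(t)-\tilde q(t-s)\big)dt+\frac1{2k}\int\big(\tilde x(t)-\tilde x(t-s)\big)^2dt\le0 .
$$
This says that $I(1-e^{-\mathrm j\omega s})\le0$ for every real $s$.

For $\omega>0$ we have the standard integrals
$$
\int_0^\infty\frac{1-\cos\omega s}{s^2}\,ds=\frac\pi2\,\omega,\qquad
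\int_0^\infty\frac{1-e^{-\mathrm j\omega s}-\mathrm j\omega s}{s^{5/2}}\,ds=\frac{2\sqrt{2\pi}}3(1-\mathrm j)\,\omega^{3/2}.
$$
Both converge absolutely, and $\tilde x,\tilde q\in H^1(\mathbb R)$. Fubini's theorem therefore gives $I(\omega)\le0$ and $I\big((1-\mathrm j)\omega^{3/2}\big)\le0$.

Let $P$ and $N$ be as in Lemma 6, with $\theta=\omega\tau$. We have shown that $I(\omega N)\le0$. Hence
$$
\begin{aligned}
\int\tilde x(t-\tau)\,\mathcal T\tilde q\,dt
&=\frac1\pi\int_0^\infty\omega\operatorname{Re}\big[P\,\overline{\hat x}\hat q\big]\,d\omega\\
&\le\frac1\pi\int_0^\infty\omega\Big(\operatorname{Re}\big[(P-N)\overline{\hat x}\hat q\big]-\frac{\operatorname{Re}N}{k}|\hat x|^2\Big)d\omega\\
&\le\frac1\pi\int_0^\infty\omega\,\frac{k|P-N|^2}{4\operatorname{Re}N}\,|\hat q|^2\,d\omega .
\end{aligned}
$$
By Lemma 6, the last fraction is at most $k\kappa\omega\tau$. Plancherel's theorem finishes the proof. ∎

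### 4.3 The links

We need three facts about a compactly supported Lipschitz function $f$.

1. By Plancherel's theorem, $\|\Lambda f\|=\|\dot f\|$ and $\int\dot f\,\Lambda f=0$.
2. In $L^2$ we have $\Lambda f=\lim_{\varepsilon\downarrow0}(f-\mathcal P_\varepsilon*f)/\varepsilon$, where $\mathcal P_\varepsilon$ is the Poisson kernel. Hence $\Lambda f\le0$ almost everywhere on the set where $f$ attains its global minimum.
3. The same formula gives $\Lambda f(t)=O(t^{-2})$ as $|t|\to\infty$. So $\Lambda f\in L^1$. Its Fourier transform vanishes at $0$, so $\int\Lambda f=0$.

*Proof of Theorem 2.* On a loop, $\tilde y_l=c_l\dot p_l-\lambda_l+\lambda_l^*-e_l$. Where $\lambda_l>0$, the function $\tilde p_l$ is at its global minimum, so $\lambda_l\,\mathcal T\tilde p_l\le0$ almost everywhere. Also $\int\mathcal T\tilde p_l=0$. Therefore
$$
\int\tilde y_l\,\mathcal T\tilde p_l\ge c_l\|\dot p_l\|^2-2\|e_l\|\,\|\dot p_l\| .
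$$
Sum over $l$. Since $\mathcal T$ commutes with translations, (7) and Lemma 7 give
$$
\sum_lc_l\|\dot p_l\|^2-2\|e\|\,\|\dot p\|\le\kappa\sum_ik_i\tau_i\|\dot q_i\|^2\le\kappa\mu\sum_lc_l\|\dot p_l\|^2 .
$$
The last step uses $\|\dot q_i\|\le\sum_{l\in L_i}\|\dot p_l\|$. As $\kappa\mu<1$, this proves (6), and Proposition 4 applies.

For (3) we have $k_i\tau_i=\alpha_i\bar x_i/M_i$. The Cauchy–Schwarz inequality and $y_l^*\le c_l$ give
$$
\mu\le\max_l\frac1{c_l}\sum_{i:\,l\in L_i}\alpha_i\bar x_i\le\max_i\frac{\alpha_i\bar x_i}{x_i^*}.
$$

Finally, for one link and one source, $\mu=\alpha\rho$. That system is unstable whenever $\alpha>\pi/2$ and $\rho>1$, as shown next. So no larger constant can replace $\pi/2$. ∎

## 5. Proof of Theorem 3

Put
$$b=\ln\rho>0,\qquad z(t)=\frac\alpha\tau\,p(\tau t)-b,\qquad \nu=\frac{2\alpha}\pi,\qquad f(z)=\frac\pi2(e^{-z}-1).$$
Then $z\ge-b$ and

$$
\dot z(t)=\begin{cases}\nu f(z(t-1)),&z(t)>-b,\\ \nu\max\{0,f(z(t-1))\},&z(t)=-b.\end{cases} \tag{10}
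$$

The only equilibrium is $0$, and the projection is inactive near it. If $\alpha>\pi/2$, the linearization $\dot z=-\alpha z(t-1)$ has a characteristic root with positive real part, so $0$ is unstable [11].

Now let $\nu\le1$. By (C), it suffices to show that every bounded entire solution $z$ of (10) is zero. We use the following published result.

**Wright's conjecture** (proved in [13], building on [12]). *Every solution of $Y'(s)=-\frac\pi2Y(s-1)(1+Y(s))$ with continuous initial function $Y>-1$ tends to $0$.*

With $Y=e^{-W}-1$, this says that every solution of $\dot W(s)=f(W(s-1))$ tends to $0$. We trap $z$ inside one such solution, adapting the phase-plane comparison of Kaplan and Yorke [17] to the projected equation.

**The comparison solution.** Choose $K>\max\{\sup|z|,\sup|f(z)|\}$. Let $W(s)=K(s+1)$ on $[-1,0]$, and let $\dot W(s)=f(W(s-1))$ for $s>0$.

The function $W$ is not eventually positive. Otherwise it would decrease to $0$, and $f'(0)<-1$ would give $W(s+1)\le W(s)+f(W(s))<0$ for large $s$. Likewise, it is not eventually negative.

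Put $s_{-1}=-1$ and $s_0=0$. For $n\ge1$, let $s_n-1$ be the first zero of $W$ after $s_{n-1}$. By induction, $s_n>s_{n-1}+1$ for $n\ge1$, and on $(s_{n-1},s_n)$ we have $\dot W>0$ for even $n$ and $\dot W<0$ for odd $n$. The extreme values $a_n=W(s_n)$ alternate in sign and tend to $0$. Define the speed of $W$ at each level by
$$V_n(W(s))=|\dot W(s)|\qquad(s_{n-1}<s<s_n).$$

Let $\mathcal Z$ be the closure of the set of translates of $z$ under locally uniform convergence. It is a compact, translation-invariant set of bounded entire solutions. We prove by induction that every $\zeta\in\mathcal Z$ satisfies the following.

* **$(H_n)$, $n$ even:** $\zeta\le a_n$, and $\dot\zeta<\nu V_n(\zeta)$ whenever $0<\zeta<a_n$.
* **$(H_n)$, $n$ odd:** $\zeta\ge a_n$, and $-\dot\zeta<\nu V_n(\zeta)$ whenever $\max\{a_n,-b\}<\zeta<0$.

Since $a_n\to0$, this will give $z\equiv0$. The statement $(H_0)$ holds by the choice of $K$.

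**The step to odd $n$.** Assume $(H_{n-1})$. We claim that for every $s\in(s_{n-1},s_n]$ with $W(s)>-b$, every $\zeta\in\mathcal Z$ and every $t$,

$$
\zeta(t)=W(s)\quad\Longrightarrow\quad\zeta(t-1)<W(s-1). \tag{11}
$$

*(a) The range $s\le s_{n-1}+1$.* Put $\ell=W(s-1)\in(0,a_{n-1}]$. Suppose that $\zeta(t)=W(s)$ and $\zeta(t-1)\ge\ell$.

There is a last zero $t_0$ of $\zeta$ before $t-1$. Otherwise $\zeta$ would be positive and decreasing on $(-\infty,t-1]$, with $\dot\zeta\le\nu f(\ell)<0$ there, contradicting boundedness.

On $[t_0+1,t]$ the function $\zeta$ is nonincreasing. It therefore stays above $-b$, and
$$\zeta(t)=\zeta(t_0+1)-\nu\int_{t_0}^{t-1}|f(\zeta)| .$$
Between $t_0$ and the first later time at which $\zeta=\ell$, we have $\dot\zeta<\nu V_{n-1}(\zeta)$. Hence
$$
\nu\int_{t_0}^{t-1}|f(\zeta)|>\int_0^\ell\frac{|f(\xi)|}{V_{n-1}(\xi)}\,d\xi=\int_{s_{n-1}-1}^{s-1}|f(W)|=a_{n-1}-W(s).
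$$
Since $\zeta(t_0+1)\le a_{n-1}$, we get $\zeta(t)<W(s)$, a contradiction.

*(b) The range $s>s_{n-1}+1$.* If (11) fails somewhere, then by (a) and compactness of $\mathcal Z$ there is a least $s$ at which it fails, and $s>s_{n-1}+1$. So for some $\zeta$ and $t$ we have $\zeta(t)=W(s)$ and $\zeta(t-1)\ge W(s-1)$.

Statement (11) holds at all smaller parameters, and $f$ is strictly decreasing. Thus $-\dot\zeta<\nu V_n(\zeta)\le V_n(\zeta)$ whenever $W(s)<\zeta<W(s-1)$. The time $\zeta$ needs to descend from $W(s-1)$ to $W(s)$ therefore exceeds
$$\int_{W(s)}^{W(s-1)}\frac{d\xi}{V_n(\xi)}=1 .$$
This is a contradiction, so (11) holds.

*(c) Deduction of $(H_n)$.* The speed bound follows from (11). The bound $\zeta\ge a_n$ is trivial if $a_n\le-b$. Otherwise, (11) at $s=s_n$ shows that $\dot\zeta>0$ whenever $\zeta=a_n$. If $\zeta(t)<a_n$ for some $t$, it follows that $\zeta<a_n$ on all of $(-\infty,t]$. Then $\dot\zeta\ge\nu f(a_n)>0$ there, contradicting boundedness.

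**The step to even $n$.** The claim is now that, for all $s\in(s_{n-1},s_n]$,
$$\zeta(t)=W(s)\quad\Longrightarrow\quad\zeta(t-1)>W(s-1).$$
Arguments (a)–(c) apply with signs reversed, because the projection does not interfere with any of them:

* A failure of the claim forces $W(s-1)\ge\zeta(t-1)\ge-b$. So the open intervals of levels on which (a) and (b) use speed bounds lie above $-b$.
* In (a), $f(\zeta(\cdot-1))\ge0$ on $[t_0+1,t]$, so the two cases of (10) coincide there.
* In (c), the level $a_n$ is positive, hence above $-b$.

This completes the induction and the proof of Theorem 3. ∎
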